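\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\underline{1}}

\begin{document}
\title[HILBERT FUNCTIONS AND MOTIVIC ZETA FUNCTIONS]{HILBERT FUNCTIONS AND MOTIVIC ZETA FUNCTIONS OF CURVE SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moyano-Fern\'andez and Z\'u\~niga-Galindo showed that the universal zeta function of a totally rational curve singularity is rational, satisfies a functional equation in the Gorenstein case, and interpolates between the count of principal ideals over a finite field and the monodromy zeta function of a complex plane curve. We give a short proof by dimension counts. The passage to the monodromy, which they deduce from a theorem of Campillo, Delgado and Gusein-Zade, is obtained here from the behaviour of Hilbert functions under a single blow-up. The proof uses no integration over spaces of functions and needs no restriction on the characteristic.
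\end{abstract}
\maketitle

\section{Introduction}

Let $\cO$ be the completed local ring of an algebraic curve at a singular point whose $d$ branches are defined over the ground field $k$. For $k=\mathbb{F}_q$, counting the principal ideals of $\cO$ by codimension gives the local factor $Z_{\mathrm{Ca}}$ of the zeta function of Cartier divisors studied in \cite{Z}. In \cite{MZ} Moyano-Fern\'andez and Z\'u\~niga-Galindo lifted this factor to a motivic series, and then to a universal zeta function $\cZ$ that depends only on the semigroup of $\cO$. Their main result has three parts \cite[Theorems 1, 3 and 4]{MZ}. The function $\cZ$ is rational. It specializes to $Z_{\mathrm{Ca}}$ and, for a plane curve and $q=1$, to the zeta function of the monodromy. If $\cO$ is Gorenstein, it satisfies a functional equation. The purpose of this paper is to give a simpler proof of all three parts (see Theorems \ref{rational}, \ref{special} and \ref{functional}).
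\medskip

The deepest step is the one leading to the monodromy. In \cite{MZ} it is quoted from Campillo, Delgado and Gusein-Zade, whose proof in \cite{CDG1} depends on a detailed study of the semigroup and of the resolution graph. The shortest proof known to us is their second one \cite{CDG2}. It writes the Poincar\'e series as an integral with respect to the Euler characteristic over a projectivized space of functions, refines the resolution according to the order of truncation, and applies the Fubini formula to a map onto products of symmetric powers of the exceptional curves. Other treatments are due to Stevens \cite{Ste} for one branch, to N\'emethi \cite{N} in the setting of surface singularities, and to Almir\'on and Moyano-Fern\'andez \cite{AM}, who match a factorization of the series with the cabling of the link. Kivinen, Oblomkov and Wyss \cite{KOW} reach the varieties of principal ideals through motivic integration on symmetric powers.

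We show directly that the Poincar\'e series obeys the same rule under one blow-up as A'Campo's product (see Proposition \ref{blowup}). The rule follows from two short lemmas on ideals of $\mathbb{C}[x,y]$, and the theorem of Campillo, Delgado and Gusein-Zade then follows by induction (see Theorem \ref{cdg}). Integrals, symmetric powers, Puiseux expansions and the structure of the semigroup play no role. The idea of Lemma \ref{apery}, to carry monic polynomials through a blow-up, goes back to Ap\'ery \cite{Ap}; his theorem on semigroups was extended to several branches in \cite{BDF}, \cite{DDGMM}. Lemma \ref{line} contains a case of the algebraic Torres formula (see \cite{D}). To our knowledge these ideas have not been combined in this way before.

For the other two parts we shorten known arguments. The coefficient formula of Proposition \ref{coefficients} is that of \cite{Z} and \cite[Proposition 1]{MZ}. We derive it from one linear subspace (see Lemma \ref{slice}), which replaces both the motivic integrals and the structure theory of the generalized Jacobian, and removes the hypothesis that the characteristic be zero or large. Series indexed by all of $\mathbb{Z}^d$ are borrowed from \cite{CDK} and \cite{CDG3}, and the duality in Lemma \ref{duality} is due to Campillo, Delgado and Kiyek \cite{CDK}. For other proofs of rationality and functional equations see \cite{Sto} (finite fields), \cite{G} (plane curves) and \cite{M} (fractional ideals).

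Our theorems rest on three classical results: embedded resolution of plane curves, A'Campo's formula (\ref{acampo}), and the equality $\|c\|=2\delta$ for Gorenstein rings. Remarks \ref{small} and \ref{misprint} record two small corrections to \cite{MZ}. Remark \ref{complete} concerns a side assertion on complete invariants, made there without proof, which we obtain only for the series in $d$ variables.

\section{The Semigroup and the Hilbert Function of a Curve Singularity}

Let $k$ be any field. We assume throughout that $\cO$ is \emph{totally rational}, that is, its normalization is $\tO=k[\![t_1]\!]\times\dots\times k[\![t_d]\!]$. Then $\cO=k\oplus\fm$, where $\fm$ is the maximal ideal, and $\delta:=\dim\tO/\cO$ is finite. For $z\in\tO$ let $v(z)=(v_1(z),\dots,v_d(z))$ list the orders of its components, the order of $0$ being $\infty$. The \emph{semigroup} of $\cO$ is $S:=v(\cO)\cap\mathbb{N}^d$.

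\begin{remark}[Conventions and Notation]
We order $\mathbb{Z}^d$ componentwise and denote its standard basis by $e_1,\dots,e_d$. The letter $I$ runs over the subsets of $\{1,\dots,d\}$. We put $e_I=\sum_{i\in I}e_i$, $\one=(1,\dots,1)$ and $\|n\|=n_1+\dots+n_d$. We also write $t^n=(t_1^{n_1},\dots,t_d^{n_d})$, $T=(T_1,\dots,T_d)$ and $T^n=T_1^{n_1}\cdots T_d^{n_d}$.
\end{remark}

The \emph{conductor} is the least $c\in\mathbb{N}^d$ with $t^c\tO\subseteq\cO$. If $z\in\cO$ is not a zero divisor, then $z\tO/z\cO\cong\tO/\cO$, and so
\begin{equation}\label{colength}
\dim\cO/z\cO=\dim\tO/z\tO=\|v(z)\|.
\end{equation}

For $n\in\mathbb{Z}^d$ set $J_n:=\{z\in\cO\mid v(z)\geq n\}$. The \emph{Hilbert function} is $l(n):=\dim\cO/J_n$. It equals $0$ for $n\leq0$ and $\|n\|-\delta$ for $n\geq c$. The coefficient of $t_i^{n_i}$ is a linear form on $J_n$ with kernel $J_{n+e_i}$, hence
\begin{equation}\label{jump}
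l(n+e_i)-l(n)=
\begin{cases}
1&\text{if some }z\in J_n\text{ has }v_i(z)=n_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular this difference is $1$ whenever $n_i\geq c_i$. In (\ref{jump}) any zero component of $z$ may be replaced by a high power of the corresponding $t_j$. Therefore $S$ determines $l$.

To a function $\phi$ on $\mathbb{Z}^d$ with values in a commutative ring we attach the formal sum
\[
\langle\phi\rangle:=\prod_{i=1}^d(1-T_i^{-1})\sum_{n\in\mathbb{Z}^d}\phi(n)T^n
=\sum_{n\in\mathbb{Z}^d}\Big(\sum_I(-1)^{\#I}\phi(n+e_I)\Big)T^n .
\]
This operation is linear, kills constants, and satisfies $\langle\phi(\cdot-m)\rangle=T^m\langle\phi\rangle$. It is multiplicative on functions of disjoint sets of variables. If $\phi(n)$ depends only on $\max(n,0)$, then $\langle\phi\rangle$ is a power series, because for $n_i<0$ the inner sum cancels in pairs.

Suppose that $h:\mathbb{Z}^d\to\mathbb{N}$ depends only on $\max(n,0)$. Write $\langle h\leq j\rangle$ for the bracket of the indicator function of $\{n\mid h(n)\leq j\}$, and put
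\begin{equation}\label{Phi}
\Phi_h(T,s):=\sum_{j\geq0}\langle h\leq j\rangle s^j=\frac{\langle s^h\rangle}{1-s}=-\langle 1+s+\dots+s^{h-1}\rangle .
\end{equation}
The last expression shows that $\Phi_h\in\mathbb{Z}[s][\![T]\!]$ and that $\Phi_h(T,1)=-\langle h\rangle$.

\begin{definition}\label{universal}
The \emph{universal zeta function} of $S$ is $\cZ(T,U,S):=\Phi_l(T,U^{-1})$. Its coefficient at $T^n$ is
\[
a_n(U)=\frac{U}{U-1}\sum_I(-1)^{\#I}U^{-l(n+e_I)}\in\mathbb{Z}[U^{-1}].
\]
The \emph{Poincar\'e series} is $P(T):=\cZ(T,1,S)=-\langle l\rangle$.
\end{definition}

Remark \ref{misprint} compares this with the definition used in \cite{MZ}.

\section{The Group $\cJ$ and the Motivic Zeta Function}

Let $\mathcal{M}_k$ be the Grothendieck ring of $k$-varieties with $\LL=[\mathbb{A}^1_k]$ inverted, and let $\cJ:=\tO^\times/\cO^\times$.

\begin{lemma}\label{slice}
There is a finite dimensional subspace $W\subset\tO$ such that $\tO=\mu\fm\oplus W$ for every $\mu\in\tO^\times$. This remains true after any extension of $k$.
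\end{lemma}

\begin{proof}
Take a chain of $\tO$-ideals $\tO=A_0\supset\dots\supset A_N=t^{c+\one}\tO$ with one-dimensional quotients, and choose $b_j\in A_j\setminus A_{j+1}$, inside $\fm$ whenever possible. The $b_j$ lying in $\fm$ form a basis of $\fm/A_N$. Let $W$ be the span of the others. Since $\mu b_j\in A_j\setminus A_{j+1}$, multiplying the first group by $\mu$ still leaves a basis of $\tO/A_N$. The same $b_j$ serve over any extension of $k$.
\end{proof}

As $\mu\cO=k\mu\oplus\mu\fm$, the space $W\cap\mu\cO$ is a line. It is spanned by the projection of $\mu$ to $W$ along $\mu\fm$. This vector lies in $\mu\cO^\times$, and by Cramer's rule it is a regular function of $\mu\bmod A_N$. Thus the variety $\cJ$ is the open subset of $\mathbb{P}W$ formed by the units.

For $n\in\mathbb{N}^d$, the ideals $z\cO\subseteq\cO$ with $v(z)=n$ correspond bijectively, through $z=t^n\mu$, to the $k$-points of the linear section
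\[
\cI_n:=\{\mu\in\cJ\mid t^n\mu\in\cO\}.
\]
In particular $\cI_c=\cJ$.

\begin{definition}\label{motivic}
The \emph{motivic zeta function} of $\cO$ is
\[
Z(T,\cO):=\sum_{n\in\mathbb{N}^d}[\cI_n]\,\LL^{-\|n\|}T^n\in\mathcal{M}_k[\![T]\!].
\]
\end{definition}

\begin{proposition}\label{coefficients}
For all $n\in\mathbb{N}^d$ we have $[\cI_n]=\LL^{\|n\|}a_n(\LL)$. Hence $Z(T,\cO)=\cZ(T,\LL,S)$, and this series depends only on $S$.
\end{proposition}

\begin{proof}
Put $V_I=\{w\in W\mid t^nw\in J_{n+e_I}\}$. Then $\cI_n=\mathbb{P}V_\emptyset\setminus\bigcup_i\mathbb{P}V_{\{i\}}$. By inclusion and exclusion, $[\cI_n]$ is the value at $\LL$ of the polynomial
\[
p(U)=\sum_I(-1)^{\#I}\,\frac{U^{\dim V_I}-1}{U-1}.
\]
We claim that $p(U)=U^{\|n\|}a_n(U)$. The dimensions involved do not change when $k$ is extended, so we may take $k$ infinite.

If some $z\in\cO$ has $v(z)=n$, then Lemma \ref{slice} gives
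\[
z\fm\subseteq J_{n+e_I}\subseteq t^n\tO=z\fm\oplus t^nW .
\]
So $V_I\cong J_{n+e_I}/z\fm$, which has dimension $\|n\|+1-l(n+e_I)$ by (\ref{colength}), and the claim follows. If there is no such $z$, then $J_n$ is the union of the subspaces $J_{n+e_i}$ and therefore equals one of them. For that $i$ the terms indexed by $I$ and $I\cup\{i\}$, $i\notin I$, cancel in both $p$ and $a_n$, so $p=a_n=0$.
\end{proof}

In the normalization of \cite{MZ}, the generalized Poincar\'e series $P_g$ of \cite{CDG3} has coefficients $[Y_n]\LL^{-\|b\|}$. Here $b\geq\max(c,n+\one)$, and $Y_n\subseteq\mathbb{P}(\cO/J_b)$ is the locus where $v=n$.

\begin{corollary}
$Z(T,\cO)=\LL^{\delta+1}P_g(T)$.
\end{corollary}

\begin{proof}
Since $\dim J_{n+e_I}/J_b=\|b\|-\delta-l(n+e_I)$, inclusion and exclusion gives $[Y_n]=\LL^{\|b\|-\delta-1}a_n(\LL)$.
\end{proof}

\begin{remark}\label{small}
In \cite{MZ} the sum in Definition \ref{motivic} is restricted to $n\in S$. This makes no difference if $\#k\geq d$, since a vector space is then never a union of $d$ proper subspaces. Over a smaller field $\cI_n$ can be non-empty and have no rational point. Omitting such terms does not affect point counts. It does not affect Theorem \ref{rational} either, because $n\in S$ if and only if $\min(n,c)\in S$. The functional equation, however, can fail without them (see Example \ref{F2}).
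\end{remark}

\section{Rationality of $\cZ(T,U,S)$ and $Z(T,\cO)$}

\begin{theorem}\label{rational}
Let $\cO$ be totally rational over any field. Then
\begin{equation}\label{explicit}
\cZ(T,U,S)=\sum_{0\leq n\leq c}\frac{a_n(U)\,T^n}{\prod_{i:\,n_i=c_i}(1-U^{-1}T_i)}=\frac{M(T)}{\prod_{i=1}^d(1-U^{-1}T_i)},
\end{equation}
where $M\in\mathbb{Z}[U^{-1}][T]$ has degree at most $c_i$ in $T_i$, and
\[
M(U,\dots,U)=(U-1)^{d-1}U^{\delta-d+1}.
\]
The same formulas hold for $Z(T,\cO)$ with $U=\LL$. In that case $a_n(\LL)=[\cI_n]\LL^{-\|n\|}$ and $M(\LL,\dots,\LL)=[\cJ]$.
\end{theorem}

\begin{proof}
If $n_i\geq c_i$, then $a_{n+e_i}=U^{-1}a_n$ by (\ref{jump}). Summing geometric series gives (\ref{explicit}) and the bound on the degrees. At $T=(U,\dots,U)$ only the term $n=c$ contributes to $M$. It contributes $U^{\|c\|}a_c=U^\delta(1-U^{-1})^{d-1}$, because $l(c+e_I)=\|c\|-\delta+\#I$. For the assertions on $Z(T,\cO)$ use Proposition \ref{coefficients} and $\cI_c=\cJ$.
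\end{proof}

\begin{remark}\label{misprint}
Grouping the terms of (\ref{explicit}) by the set $\{i\mid n_i=c_i\}$ gives the formula of \cite[Theorem 1(1)]{MZ}, which is taken there as the definition of $\cZ$. In the arXiv text the terms for which this set is neither empty nor full carry an extra factor $(U-1)U^{-\delta-1}$. This is a misprint, as the factor cancels in the proof given there.
\end{remark}

\section{Blowing Up and Specialization of Zeta Functions}

Until Theorem \ref{special} we take $k=\mathbb{C}$ and $R=\mathbb{C}[x,y]$. Let $C$ be a finite set of distinct analytic branches in $\mathbb{C}^2$, possibly centred at different points. Let $v(g)$ list the orders of $g\in R$ along these branches, and put
\[
J_n=\{g\in R\mid v(g)\geq n\},\qquad l_C(n)=\dim R/J_n,\qquad P_C=-\langle l_C\rangle .
\]
We call $C$ a \emph{germ} if its branches have the same centre. In that case $J_n$ contains a power of the maximal ideal of the centre. Moreover $l_C$ and $P_C$ are the Hilbert function and the Poincar\'e series of the local ring of $C$, since polynomials approximate its elements to any order.

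Suppose that all the branches are centred on the line $L=\{x=0\}$ and that none is contained in it. We define
\[
D_C(n):=\dim R/(J_n+xR).
\]
This is the least degree of a non-zero element of the ideal $\{g(0,y)\mid g\in J_n\}$ of $\mathbb{C}[y]$. The series $\Phi_{D_C}$ computes the Poincar\'e series both with and without the line.

\begin{lemma}\label{line}
Let $C$ be a germ at a point of $L$, not containing $L$. Then
\[
\Phi_{D_C}(T,1)=(1-T^{v(x)})P_C(T)\qquad\text{and}\qquad\Phi_{D_C}(T,s)=P_{C\cup L}(T,s),
\]
where $s$ is the variable of the branch $L$.
\end{lemma}

\begin{proof}
Multiplication by $x$ embeds $R/J_{n-v(x)}$ in $R/J_n$ with cokernel $R/(J_n+xR)$. Hence
\begin{equation}\label{difference}
D_C(n)=l_C(n)-l_C(n-v(x)),
\end{equation}
and applying $-\langle\cdot\rangle$ gives the first identity.

For the second, place the centre at the origin. As $J_n$ contains a power of $y$, the ideal $\{g(0,y)\mid g\in J_n\}$ is generated by $y^{D_C(n)}$. So some $g\in J_n$ has order exactly $j$ along $L$ if and only if $D_C(n)\leq j$. By (\ref{jump}), the coefficient of $s^j$ in $P_{C\cup L}$ is therefore
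\[
\langle l_{C\cup L}(\cdot,j+1)-l_{C\cup L}(\cdot,j)\rangle=\langle D_C\leq j\rangle.\qedhere
\]
\end{proof}

If $C$ is smooth and transversal to $L$, then (\ref{difference}) gives $D_C(n)=0$ for $n\leq0$ and $D_C(n)=1$ for $n\geq1$. Thus $\langle s^{D_C}\rangle=1-s$, and \emph{the node $C\cup L$ has Poincar\'e series $1$}.

Now let $C$ be any germ. Choose affine coordinates in which its centre is the origin and $L$ is tangent to no branch. Then $m:=v(x)$ lists the multiplicities of the branches. Blow up the origin. The strict transform $C'$ lies in the chart with coordinates $x$ and $y_1=y/x$. Its branches are centred on the exceptional line $E=\{x=0\}$, and they define the same valuations as those of $C$.

\begin{lemma}\label{apery}
For $n\in\mathbb{Z}^d$ and $j\geq0$,
\[
D_C(n)\leq j\iff D_{C'}(n-jm)\leq j .
\]
\end{lemma}

\begin{proof}
Let $g\in J_n$ be such that $g(0,y)$ is non-zero of degree at most $j$. Then $g$ has order $i\leq j$ at the origin. The polynomial $h=x^{-i}g(x,xy_1)$ satisfies $v(h)\geq n-im\geq n-jm$, and $h(0,y_1)$ is non-zero of degree at most $i$. Hence $D_{C'}(n-jm)\leq j$.

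Conversely, suppose that $D_{C'}(n-jm)\leq j$, and let $B$ be the quotient of $\mathbb{C}[x,y_1]$ by the ideal $\{h\mid v(h)\geq n-jm\}$. The monomials $y_1^i$ with $i<j$ span $B/xB$. Since $x$ is nilpotent in $B$, they generate $B$ as a $\mathbb{C}[x]$-module. Expressing $y_1^j$ through them gives a polynomial $h$, monic of degree $j$ in $y_1$, with $v(h)\geq n-jm$. Then $g=x^jh(x,y/x)$ is a polynomial in $J_n$ with $g(0,y)=y^j$.
\end{proof}

Let $p_1,\dots,p_r$ be the points where $C'$ meets $E$. Denote by $C_a$ the germ of $C'$ at $p_a$, and by $T_{(a)}$ the variables of its branches.

\begin{proposition}\label{blowup}
$\displaystyle P_C(T)=(1-T^m)^{r-2}\prod_{a=1}^rP_{C_a\cup E}(T_{(a)},T^m)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{line} and \ref{apery},
\[
(1-T^m)P_C(T)=\sum_{j\geq0}\langle D_C\leq j\rangle=\sum_{j\geq0}\langle D_{C'}\leq j\rangle T^{jm}=\Phi_{D_{C'}}(T,T^m).
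\]
The Chinese remainder theorem gives $D_{C'}=D_{C_1}+\dots+D_{C_r}$, a sum of functions of disjoint sets of variables. So (\ref{Phi}) and Lemma \ref{line} give
\[
\Phi_{D_{C'}}(T,s)=\frac{1}{1-s}\prod_{a=1}^r\langle s^{D_{C_a}}\rangle=(1-s)^{r-1}\prod_{a=1}^rP_{C_a\cup E}(T_{(a)},s).\qedhere
\]
\end{proof}

Let $f=f_1\cdots f_d$ be a reduced equation of $C$. By an \emph{embedded resolution} we mean a non-empty sequence of blow-ups, each centred at a point of the strict transform over the origin, after which the total transform of $C$ has normal crossings. For each exceptional curve $E_\sigma$, let $N_\sigma\in\mathbb{N}^d$ list the orders of $f_1,\dots,f_d$ along it, and let $E_\sigma^\circ$ be $E_\sigma$ minus the other components of the total transform. Let $h_f$ be the monodromy of the Milnor fibre $V_f$. A'Campo's formula \cite{A} states that
\begin{equation}\label{acampo}
\varsigma_f(\tau):=\prod_{i\geq0}\det\big(\mathrm{id}-\tau (h_f)_*\mid H_i(V_f;\mathbb{C})\big)^{(-1)^{i+1}}
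=\prod_\sigma(1-\tau^{\|N_\sigma\|})^{-\chi(E_\sigma^\circ)}.
\end{equation}

\begin{theorem}[Campillo-Delgado-Gusein-Zade]\label{cdg}
For every embedded resolution of a reduced plane germ $C=\{f=0\}$,
\[
P_C(T)=\prod_\sigma(1-T^{N_\sigma})^{-\chi(E_\sigma^\circ)}.
\]
In particular $P_C(\tau,\dots,\tau)=\varsigma_f(\tau)$.
\end{theorem}

\begin{proof}
We use induction on the number of blow-ups, and match the product with Proposition \ref{blowup}. The first exceptional curve has $N_\sigma=m$ and $\chi(E_\sigma^\circ)=2-r$, so it contributes $(1-T^m)^{r-2}$. It remains to see that the curves over $p_a$ contribute $P_{C_a\cup E}(T_{(a)},T^m)$.

If $p_a$ is not blown up, then $C_a\cup E$ is a node and both quantities are $1$. Otherwise the blow-ups over $p_a$ form a shorter embedded resolution of $C_a\cup E$, with the same sets $E_\sigma^\circ$. Write $f_i=x^{m_i}f_i'$. At $p_a$ the function $f_i'$ is an equation of the $i$-th branch if that branch belongs to $C_a$, and a unit if not. By induction,
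\[
P_{C_a\cup E}(T_{(a)},s)=\prod_{\sigma\text{ over }p_a}\Big(1-s^{\operatorname{ord}_\sigma x}\prod_{i=1}^dT_i^{\operatorname{ord}_\sigma f_i'}\Big)^{-\chi(E_\sigma^\circ)} .
\]
For $s=T^m$ the monomial in the factor indexed by $\sigma$ becomes $T^{N_\sigma}$, as required. The last assertion follows from (\ref{acampo}).
\end{proof}

For $k=\mathbb{F}_q$, the local factor of \cite{Z} is $Z_{\mathrm{Ca}}(\tau,q,\cO)=\sum\tau^{\dim\cO/\mathfrak{a}}$, the sum being over the ideals $\mathfrak{a}$ generated by a non-zero divisor.

\begin{theorem}\label{special}
Let $\cO$ be totally rational over $\mathbb{F}_q$, with semigroup $S$.

\noindent(1) We have $\sum_n\#\cI_n(\mathbb{F}_q)\,q^{-\|n\|}T^n=\cZ(T,q,S)$, and this series and $S$ determine each other. Moreover
\[
Z_{\mathrm{Ca}}(q^{-1}\tau,q,\cO)=\cZ(\tau,\dots,\tau,q,S),
\]
so the local factor depends only on $S$ and $q$.

\noindent(2) If $S$ is also the semigroup of a reduced complex plane germ $\{f=0\}$, then
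\[
Z_{\mathrm{Ca}}(q^{-1}\tau,q,\cO)\big|_{q\to1}=\cZ(\tau,\dots,\tau,1,S)=\varsigma_f(\tau).
\]
\end{theorem}

\begin{proof}
(1) Count rational points in Proposition \ref{coefficients}. The support of the resulting series is $S$, and the formula for $Z_{\mathrm{Ca}}$ follows from (\ref{colength}).

(2) Since $S$ determines $l$, the series $\cZ(T,1,S)$ is the Poincar\'e series of $\{f=0\}$. Now apply Theorem \ref{cdg}.
\end{proof}

\begin{remark}\label{complete}
The semigroup of a plane curve is equivalent to its equisingularity class \cite{W}. So for plane curves $Z_{\mathrm{Ca}}$ is an invariant of this class, and its $d$-variable form $\cZ(T,q,S)$ is a complete invariant. For $d=1$ these are the same series up to scaling the variable. In \cite[Theorem 3(1)]{MZ} the one-variable series is called a complete invariant for every $d$, but the argument there shows only that it depends on $S$ alone. We neither prove nor use that the one-variable series separates equisingularity classes when $d>1$.
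\end{remark}

\section{Functional Equations}

Here $k$ is again arbitrary and $\cO$ is Gorenstein, so that $\|c\|=2\delta$ (see \cite[Chapter IV]{Ser}). The next lemma is equivalent to \cite[Theorem (3.6)]{CDK}. We include a proof, based on a standard inequality (cf.\ \cite{D}).

\begin{lemma}\label{duality}
For all $n\in\mathbb{Z}^d$ we have $l(n)-l(c-n)=\|n\|-\delta$.
\end{lemma}

\begin{proof}
The function $\psi(n)=l(n)-l(c-n)-\|n\|+\delta$ vanishes for $n\geq c$, and it equals $2\delta-\|c\|=0$ for $n\leq0$. It is thus enough to show that $\psi$ is non-increasing. If $\psi(n+e_i)>\psi(n)$, then
\[
l(n+e_i)-l(n)=l(c-n)-l(c-n-e_i)=1 .
\]
Multiplying the two elements provided by (\ref{jump}), we get $z\in J_{c-e_i}$ with $v_i(z)=c_i-1$. Then $t^{c-e_i}\tO=kz+t^c\tO\subseteq\cO$, which contradicts the minimality of $c$.
\end{proof}

We write $UT=(UT_1,\dots,UT_d)$ and $1/T=(T_1^{-1},\dots,T_d^{-1})$.

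\begin{theorem}\label{functional}
Let $\cO$ be Gorenstein and totally rational over any field. Then $M(UT)=U^\delta T^cM(1/T)$. Equivalently,
\[
\cZ(UT,U,S)=U^{\delta-d}\,T^{c-\one}\prod_{i=1}^d\frac{1-UT_i}{T_i-1}\cdot\cZ(1/T,U,S)
\]
as rational functions. The same equation holds for $Z(T,\cO)$ with $U=\LL$.
\end{theorem}

\begin{proof}
By Definition \ref{universal} we have $(1-U^{-1})M(T)=K(T)G(T)$, where
\[
K(T)=\prod_{i=1}^d(1-U^{-1}T_i)(1-T_i^{-1}),\qquad G(T)=\sum_{n\in\mathbb{Z}^d}U^{-l(n)}T^n .
\]
This product of a Laurent polynomial and a formal sum is compatible with the substitutions $T\mapsto UT$ and $T\mapsto1/T$. By inspection $K(UT)=K(1/T)$, and Lemma \ref{duality} says that $G(UT)=U^\delta T^cG(1/T)$. Multiply these identities and cancel $1-U^{-1}$ in the domain $\mathbb{Z}[U^{\pm1}]$. This gives the equation for $M$. Dividing by $\prod_i(1-T_i)$ gives the equation for $\cZ$, and Proposition \ref{coefficients} gives the one for $Z$.
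\end{proof}

\begin{corollary}\label{degree}
If $M=\sum_nM_nT^n$, then $M_n=U^{\delta-\|n\|}M_{c-n}$. Since $M_0=1$, it follows that $M_c=U^{-\delta}$ and that $M$ has degree exactly $\|c\|$.
\end{corollary}

\section{Examples}

\subsection{Example}
For three smooth and pairwise transversal plane branches we have $r=3$, and each $C_a\cup E$ is a node. Proposition \ref{blowup} gives $P=1-T_1T_2T_3$. For $y^2=x^4-x^5$ we have $r=1$ and $m=(1,1)$, and $C_1\cup E$ is a germ of the previous kind, so
\[
P=\frac{1-T_1T_2\cdot T_1T_2}{1-T_1T_2}=1+T_1T_2 .
\]
For the cusp $y^2=x^3$ we have $r=1$ and $m=2$. Now $C_1\cup E$ consists of two smooth branches with simple tangency, as in the last case, so
\[
P=\frac{1+T\cdot T^2}{1-T^2}=\frac{1-T+T^2}{1-T}.
\]
These results agree with the monodromy zeta functions found in \cite[Section 9]{MZ}.

\subsection{Example}\label{F2}
Let $\cO=\mathbb{F}_2[\![x,y]\!]/(xy(x+y))$, so that $d=\delta=3$ and $c=(2,2,2)$. The values of $l(\one+e_I)$ for $\#I=0,1,2,3$ are $1,2,3,3$. Hence $[\cI_{\one}]=\LL(\LL-2)$, and counting points over $\mathbb{F}_4$ shows that this class is non-zero. On the other hand $\one\notin S$, because each linear form over $\mathbb{F}_2$ vanishes on one of the three lines. Dropping the term $n=\one$ from $Z(T,\cO)$ would change $M_c$ and leave $M_0$ unchanged, in conflict with Corollary \ref{degree}. This is the reason for summing over all of $\mathbb{N}^d$ in Definition \ref{motivic}.

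\begin{thebibliography}{99}

\bibitem{A} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{AM} P. Almir\'on and J. J. Moyano-Fern\'andez, \emph{The intrinsic topological nature of the Poincar\'e series of a plane curve singularity}, arXiv:2302.12079.

\bibitem{Ap} R. Ap\'ery, \emph{Sur les branches superlin\'eaires des courbes alg\'ebriques}, C. R. Acad. Sci. Paris 222 (1946), 1198--1200.

\bibitem{BDF} V. Barucci, M. D'Anna and R. Fr\"oberg, \emph{The Ap\'ery algorithm for a plane singularity with two branches}, Beitr\"age Algebra Geom. 46 (2005), 1--18.

\bibitem{CDG1} A. Campillo, F. Delgado and S. M. Gusein-Zade, \emph{The Alexander polynomial of a plane curve singularity via the ring of functions on it}, Duke Math. J. 117 (2003), 125--156.

\bibitem{CDG2} A. Campillo, F. Delgado and S. M. Gusein-Zade, \emph{The Alexander polynomial of a plane curve singularity and integrals with respect to the Euler characteristic}, Internat. J. Math. 14 (2003), 47--54.

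\bibitem{CDG3} A. Campillo, F. Delgado and S. M. Gusein-Zade, \emph{Multi-index filtrations and motivic Poincar\'e series}, arXiv:math/0406240.

\bibitem{CDK} A. Campillo, F. Delgado and K. Kiyek, \emph{Gorenstein property and symmetry for one-dimensional local Cohen-Macaulay rings}, Manuscripta Math. 83 (1994), 405--423.

\bibitem{DDGMM} M. D'Anna, F. Delgado, L. Guerrieri, N. Maugeri and V. Micale, \emph{The value semigroup of a plane curve singularity with several branches}, arXiv:2410.00793.

\bibitem{D} F. Delgado, \emph{Completely symmetric good semigroups and Poincar\'e series}, arXiv:2611.38996.

\bibitem{G} E. Gorsky, \emph{Combinatorial computation of the motivic Poincar\'e series}, arXiv:0807.0491.

\bibitem{KOW} O. Kivinen, A. Oblomkov and D. Wyss, \emph{Discriminants and motivic integration}, arXiv:2503.18449.

\bibitem{M} J. J. Moyano-Fern\'andez, \emph{Fractional ideals and integration with respect to the generalised Euler characteristic}, arXiv:1106.6079.

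\bibitem{MZ} J. J. Moyano-Fern\'andez and W. A. Z\'u\~niga-Galindo, \emph{Motivic zeta functions for curve singularities}, arXiv:0903.1238. Statement numbers refer to the arXiv text.

\bibitem{N} A. N\'emethi, \emph{Poincar\'e series associated with surface singularities}, arXiv:0710.0987.

\bibitem{Ser} J.-P. Serre, \emph{Algebraic Groups and Class Fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{Ste} J. Stevens, \emph{Poincar\'e series and zeta function for an irreducible plane curve singularity}, arXiv:math/0310215.

\bibitem{Sto} K.-O. St\"ohr, \emph{Multi-variable Poincar\'e series of algebraic curve singularities over finite fields}, Math. Z. 262 (2009), 849--866.

\bibitem{W} R. Waldi, \emph{Wertehalbgruppe und Singularit\"at einer ebenen algebraischen Kurve}, Dissertation, Regensburg, 1972.

\bibitem{Z} W. A. Z\'u\~niga-Galindo, \emph{Zeta functions and Cartier divisors on singular curves over finite fields}, Manuscripta Math. 94 (1997), 75--88.

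\end{thebibliography}
\end{document}
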